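\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{\sc Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cs}[2]{\mathbin{{}_{#1}{\circ}_{#2}}}

\title{Cuts and boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the presentation of the
Menelaus cyclic operad by generators and relations, found by
Barali\'c, Curien, Mili\'cevi\'c, Obradovi\'c, Petri\'c, Zeki\'c and
\v Zivaljevi\'c. A cut-triangle is treated as the boundary modulo~2 of
a set of 2-cells. This reduces the comparison of two decompositions of
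a triangulated surface to the comparison of two subsets of a finite set.

\vspace{.3cm}

\noindent {\small {\it Mathematics Subject Classification}
({\it 2020}): 18M85, 05C10, 57Q15}

\vspace{.5ex}

\noindent {\small {\it Keywords}: connected sum, cut-triangle,
cyclic operad, $\Delta$-complex, dual graph}
\end{abstract}

\maketitle

\section{Introduction}
Richter-Gebert showed in \cite{RG06} how to obtain an incidence theorem
from a triangulated closed orientable surface, by placing a Menelaus
configuration on each triangle (for later developments see \cite{FP23}
and \cite{I26}). Barali\'c et al., \cite{B20}, turned this method into
a sequent system, in which the connected sum of triangulations is an
instance of the cut rule. Under connected sum, these triangulations
form the \emph{Menelaus cyclic operad}. The result that they call
their main theorem, \cite[Theorem~10.11]{B20}, presents this operad by
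generators and relations, and it is the subject of this note.

Informally, a triangulation is taken apart by cutting along a
separating triangle and closing the two holes. The generators are the
triangulations that cannot be cut. The theorem says that the only
relations needed come from pairs of triangles that cross each other.

The proof in \cite{B20}, which is the only one known to us, works with
paths of 2-cells. In four of its steps (Lemmata 10.6, 10.9 and 10.10,
and Proposition~10.8), a path is rerouted around a vertex so as to
avoid a triangle, with an induction on the number of crossings. We
work instead with sets of 2-cells and their boundaries modulo~2. A
boundary is a cycle, a triangle supports just one nonzero cycle, and a
set of 2-cells is determined by its boundary up to complement. With
these three facts, no path has to be rerouted. Two further economies
are made. A single lemma shows both that gluing and that cutting
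preserve the class of complexes in question, and the final induction
needs only the fact that one cut determines its two summands.

The definitions, the closing of holes and the outline of the final
induction are taken from \cite{B20}. The description of decompositions
by bipartitions, which either cross or are nested, is standard in
combinatorics (see Cunningham and Edmonds, \cite{CE80}, and Lov\'asz,
\cite{L87}). The nearest instance is the decomposition of cubic graphs
along 3-edge-cuts (see \cite[Theorem~6.1]{NSS23} and
\cite[Theorem~4.1]{KMNS25}), since a connected sum of triangulations
induces a 3-sum of their dual graphs. We borrow this point of view,
but no result of these papers or of \cite{B20} is used below.

\section{$\M$-complexes and dual graphs}
All our $\Delta$-\emph{complexes} are of dimension at most 2. Such a
complex $K$ has sets $K_0$, $K_1$ and $K_2$ of 0-cells
(\emph{vertices}), 1-cells and 2-cells. A 1-cell $e$ is an arrow from
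a vertex $d_1e$ to a vertex $d_0e$. A 2-cell $u$ has \emph{edges}
$e_i=d_iu$ of the form
\begin{equation}\label{shape}
e_2\colon a\to b,\qquad e_0\colon b\to c,\qquad e_1\colon a\to c.
\end{equation}
The boundary $\partial=\sum_i(-1)^id_i$ satisfies $\partial\partial=0$,
and a \emph{cycle} is a chain with zero boundary. The complex is
\emph{connected} when the graph made of $K_0$ and $K_1$ is connected.

We say that $K$ is a \emph{pseudosurface} when
\begin{enumerate}
\item[(0)] it has finitely many cells;
\item[(1)] each vertex lies on a 1-cell, and each 1-cell on a 2-cell;
\item[(2)] the two ends of a 1-cell are distinct, and so are the three
edges of a 2-cell;
\item[(3)] each 1-cell is an edge of exactly two 2-cells.
\end{enumerate}
The \emph{dual graph} $G(K)$ of a pseudosurface has the 2-cells as
\emph{nodes} and the 1-cells as \emph{links}, each link joining the
two nodes given by (3). The 2-cells and 1-cells containing a vertex
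$w$ make a nonempty subgraph $G_w(K)$. By \eqref{shape} and (2), all
the nodes of $G_w(K)$ have degree two, so it is a disjoint union of
circuits (of length two or more).

An $\M$-\emph{complex} (see \cite[Section~3]{B20}) is a connected
pseudosurface such that
\begin{enumerate}
\item[(4)] every $G_w(K)$ is connected, i.e.\ it is a single circuit
(cf.\ \cite[Lemma~10.4]{B20});
\item[(5)] the group $H_2(K)$ of integral 2-cycles is isomorphic to
$\Z$.
\end{enumerate}
A \emph{triangle} of a pseudosurface is a set $T=\{e_0,e_1,e_2\}$ of
1-cells such that $e_0-e_1+e_2$ is a cycle.

\begin{rem}\label{triangle}
There is exactly one way to attach a new 2-cell whose set of edges is
a given triangle $T$. The 1-cycles supported in $T$, over $\Z$ or
$\Z/2$, are the multiples of $e_0-e_1+e_2$.
\end{rem}

\begin{proof}
Since $\partial e_0+\partial e_2=\partial e_1$ and there are no loops,
two terms cancel on the left. Hence, after a possible exchange of
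$e_0$ and $e_2$, we have \eqref{shape} with $a$, $b$ and $c$ distinct.
No other numbering of $T$ has this form, and the cycles are read off
from \eqref{shape}.
\end{proof}

\begin{rem}\label{rigid}
In a connected pseudosurface satisfying (4), a 2-cycle over $\Z$ or
$\Z/2$ is determined by its coefficient at any one 2-cell.
\end{rem}

\begin{proof}
The connected graphs $G_w(K)$ cover $G(K)$, and two of them meet when
their vertices are joined by a 1-cell. So $G(K)$ is connected. By (2)
and (3), the coefficients of a 2-cycle at adjacent nodes agree up to
sign. Hence, a 2-cycle vanishing at one node vanishes everywhere.
\end{proof}

\section{Connected sums and cut-triangles}
In this section we describe all the ways of writing an $\M$-complex as
a connected sum. As in \cite{B20}, complexes are considered up to
isomorphisms that are identities on 2-cells (the
${<}2$-\emph{isomorphisms}).

Let $P$ and $Q$ be disjoint pseudosurfaces, with $x\in P_2$ and
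$y\in Q_2$. Their \emph{connected sum} $P\cs{x}{y}Q$ is formed by
removing $x$ and $y$ and identifying each arrow $d_ix$ with $d_iy$,
ends included. The three resulting 1-cells make a triangle, which we
call the \emph{seam}. Each of them is an edge of one 2-cell from
$P_2-\{x\}$ and one from $Q_2-\{y\}$, so the sum is a pseudosurface.

\begin{lem}\label{sum}
The sum $K=P\cs{x}{y}Q$ is an $\M$-complex iff both $P$ and $Q$ are.
\end{lem}

\begin{proof}
The 1-skeleta of $P$ and $Q$ cover that of $K$ and meet in the seam
$T$, which is connected. So $K$ is connected iff $P$ and $Q$ are.

If $w$ is not a vertex of $T$, then $G_w(K)$ is $G_w(P)$ or $G_w(Q)$.
Otherwise, it arises from these two graphs by splicing the circuit
through $x$ and the circuit through $y$ into one. If they have $p$ and
$q$ circuits, then $G_w(K)$ has $p+q-1$. So $K$ satisfies (4) iff $P$
and $Q$ do.

Assume now that all three are connected and satisfy (4). By
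Remark~\ref{rigid}, the coefficients at $x$ and at $y$ identify
$H_2(P)$ and $H_2(Q)$ with subgroups $I$ and $J$ of $\Z$. Write a
2-chain of $K$ as $\alpha-\beta$, with $\alpha$ supported in
$P_2-\{x\}$ and $\beta$ in $Q_2-\{y\}$. It is a cycle iff
$\partial\alpha=\partial\beta$. This common value is then a 1-cycle
supported in $T$, hence a multiple of $\partial x=\partial y$ by
Remark~\ref{triangle}. Thus $\alpha-\beta$ is a cycle iff $\alpha+mx$
and $\beta+my$ are cycles for some, necessarily unique, $m\in\Z$.
Therefore $H_2(K)\cong I\cap J$, which is infinite cyclic iff both $I$
and $J$ are.
\end{proof}

\begin{definition}
A triangle $T$ of an $\M$-complex $K$ is a \emph{cut-triangle} when the
graph $G(K)-T$, obtained by deleting the links in $T$, has exactly two
components, neither of which is a single node. The two sets of nodes
are the \emph{sides} of $T$. An $\M$-complex without cut-triangles is
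\emph{irreducible}.
\end{definition}

In \cite[Section~10.4]{B20}, the transitive closure of the relation of
sharing an edge outside $T$ is required to be an equivalence relation
with two classes. This is the same condition, since reflexivity means
that no node of $G(K)-T$ is isolated.

We identify sets of cells of an $\M$-complex $K$ with chains over
$\Z/2$, and we write $\delta$ for the boundary modulo~2. For
$A\subseteq K_2$, the set $\delta A$ consists of the links with
exactly one end in $A$. By Remark~\ref{rigid}, the only sets with
empty boundary are $\emptyset$ and $K_2$. Since $\delta$ is additive,
for $S,A\subseteq K_2$ we have that
\begin{equation}\label{same}
\delta S=\delta A\quad\text{implies}\quad S=A\;\text{ or }\;S=K_2-A.
\end{equation}
Since $\delta S$ is a cycle, Remark~\ref{triangle} shows that, for
every triangle $T$,
\begin{equation}\label{all}
\delta S\subseteq T\;\text{ and }\;S\neq\emptyset,K_2
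\quad\text{imply}\quad\delta S=T.
\end{equation}

When $\delta A$ is a triangle, let $K[A,x]$ consist of the members of
$A$, their edges and vertices, and a new 2-cell $x$ attached along
$\delta A$. This is a pseudosurface, because $x$ supplies the second
2-cell for exactly those edges that lack one. Note that both
$\delta A$ and $K[A,x]$ depend only on the members of $A$ with their
edges and vertices, and not on the rest of $K$.

\begin{prop}\label{cut}
Let $T$ be a triangle of an $\M$-complex $K$, and let $K_2$ be
partitioned into sets $A$ and $B$, each with at least two elements.
The following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is a cut-triangle with sides $A$ and $B$;
\item[(b)] $\delta A=T$;
\item[(c)] $K=P\cs{x}{y}Q$, with seam $T$, for some $\M$-complexes $P$
and $Q$ such that $P_2-\{x\}=A$ and $Q_2-\{y\}=B$.
\end{enumerate}
Moreover, in {\rm (c)} we necessarily have $P=K[A,x]$ and $Q=K[B,y]$.
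\end{prop}

\begin{proof}
Under either (a) or (b), the graph $G(K)-T$ is disconnected. Each of
its components $S$ has $\delta S\subseteq T$, and hence $\delta S=T$
by \eqref{all}. Under (a), we take $S=A$ and obtain (b). Under (b),
every component is $A$ or $B$ by \eqref{same}, which gives (a).

Assume (b), and let $P=K[A,x]$ and $Q=K[B,y]$. The 1-cells common to
$P$ and $Q$ are those of $T$. If $w$ is a common vertex, then the
connected graph $G_w(K)$ meets both $A$ and $B$, so it has a link in
$T$, and $w$ is a vertex of $T$. Hence $K=P\cs{x}{y}Q$, and
Lemma~\ref{sum} gives (c).

Assume (c). Then (b) holds by the definition of the sum. By (1) and
(3), every vertex and 1-cell of $P$ lies on a member of $A$, and the
set of edges of $x$ is $T$. So $P=K[A,x]$ by Remark~\ref{triangle},
and likewise $Q=K[B,y]$.
\end{proof}

\begin{definition}[{\cite[Section~10.5]{B20}}]
Let $T$ and $T'$ be cut-triangles of $K$, with sides $A,B$ and $A',B'$.
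Then $T'$ is \emph{disjoint} from $T$ when it is contained in one of
$K[A,x]$ and $K[B,y]$. Otherwise, $T$ and $T'$ are \emph{imbricated}.
\end{definition}

\begin{lem}\label{nested}
The cut-triangle $T'$ is disjoint from $T$ iff a side of $T$ is
contained in a side of $T'$. Equivalently, $T$ and $T'$ are imbricated
iff each of $A$, $B$ meets each of $A'$, $B'$.
\end{lem}

\begin{proof}
If $T'$ is contained in, say, $K[B,y]$, then every link in $T'$ has an
end in $B$. So the connected subgraph spanned by $A$ survives in
$G(K)-T'$, and it lies in one component. Conversely, if, say,
$A\subseteq A'$, then $B'\subseteq B$, and $T'=\delta B'$ consists of
edges of members of $B$.
\end{proof}

\begin{example}[cf.\ {\cite[Section~10.3]{B20}}]
Triangulate the sphere with vertices $0,\ldots,4$ and 2-cells
$u_1,\ldots,u_6$, whose sets of edges are, in this order,
\[
\begin{array}{lll}
\{01,13,03\},&\{01,14,04\},&\{03,e,04\},\\[.5ex]
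\{13,e',14\},&\{23,e,24\},&\{23,e',24\}.
\end{array}
\]
Here $ij$ is an arrow from $i$ to $j$, while $e$ and $e'$ are two
arrows from $3$ to $4$. Then
\[
\delta\{u_3,u_5,u_6\}=\{03,e',04\}\quad\text{and}\quad
\delta\{u_4,u_5,u_6\}=\{13,e,14\}
\]
are cut-triangles by Proposition~\ref{cut}. Their sides meet in
$\{u_5,u_6\}$, $\{u_3\}$, $\{u_4\}$ and $\{u_1,u_2\}$, so they are
imbricated.
\end{example}

\section{The presentation}
We now recall the operad, its generators and its relations, and then
we prove the theorem.

\subsection{The operad}
A cyclic operad (see \cite{GK95}, and \cite[Definition~1]{CO17} for
the version used here) has operations whose entries form a finite set
and may be renamed along bijections. It has a unit for each
two-element set of entries, and compositions $f\cs{x}{y}g$, which
consume an entry $x$ of $f$ and an entry $y$ of $g$. Compositions and
units are compatible with renaming, composition with a unit renames an
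entry, and
\[
f\cs{x}{y}g=g\cs{y}{x}f,\qquad
(f\cs{x}{y}h)\cs{x'}{y'}g=f\cs{x}{y}(h\cs{x'}{y'}g),
\]
where, in the second equation, $y$ and $x'$ are distinct entries of $h$.

The operations of the \emph{Menelaus cyclic operad} are the
$\M$-complexes, with 2-cells as entries. Composition is the connected
sum, which is legitimate by Lemma~\ref{sum}. A unit consists of two
2-cells attached along one triangle. The axioms hold because the two
sides of each describe the same gluing. By (3) and
Remark~\ref{triangle}, an $\M$-complex that is not a unit has at least
three 2-cells.

\subsection{Generators and relations}
Let $\F$ be the free cyclic operad generated by the irreducible
$\M$-complexes, with their renaming action. As in \cite{B20}, the unit
complexes are not counted as generators, being represented by the
units of $\F$. The other operations of $\F$ are unrooted \emph{trees}
with nodes decorated by generators, and their entries are the
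\emph{leaves}. A tree has at least three leaves, and it is either a
generator or a composite of two trees. Performing the connected sums
assigns to each operation of $\F$ its \emph{value}. This is a morphism
from $\F$ to the Menelaus cyclic operad, called \emph{evaluation}.

Suppose that $f_1\cs{x}{y}f_2$ has value $K$, where $f_1$ and $f_2$
are trees whose leaves other than $x$ and $y$ form the sets $A$ and
$B$. By Proposition~\ref{cut}, the seam of this composite is a
cut-triangle of $K$ with sides $A$ and $B$, and
\begin{equation}\label{values}
f_1\text{ has value }K[A,x],\qquad f_2\text{ has value }K[B,y].
\end{equation}
Let $\approx$ be the equivalence relation on $\F$ generated by the
equations
\begin{equation}\label{relation}
f_1\cs{x}{y}f_2\approx g_1\cs{x'}{y'}g_2,
\end{equation}
for all trees $f_1,f_2,g_1,g_2$ such that the two composites have the
same value and their seams are imbricated.

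\begin{rem}
The relation $\approx$ is a congruence, since the equations
\eqref{relation} are closed under renaming and under composition.
Indeed, grafting a tree at a leaf $z$ just replaces $z$ by a nonempty
set of leaves in the sides that contain it. By Lemma~\ref{nested}, the
seams remain imbricated.
\end{rem}

\begin{thm}[{\cite[Theorem~10.11]{B20}}]
Evaluation induces an isomorphism from $\F/{\approx}$ onto the
Menelaus cyclic operad.
\end{thm}

\begin{proof}
Equivalent operations have the same value by the definition of
$\approx$. By Proposition~\ref{cut}, an $\M$-complex with a
cut-triangle is a sum of two $\M$-complexes with fewer 2-cells. So, by
induction, every $\M$-complex is a value.

It remains to show that $f\approx g$ whenever $f$ and $g$ have the
same value $K$. We use induction on the number of 2-cells of $K$. If
$K$ is irreducible, then neither $f$ nor $g$ is a composite of two
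trees, so both are the generator or the unit $K$. Otherwise, both are
composites of two trees,
\[
f=f_1\cs{x}{y}f_2,\qquad g=g_1\cs{x'}{y'}g_2,
\]
where we choose $x,y,x',y'$ distinct and outside $K$. Let $A,B$ and
$A',B'$ be the sides of the two seams, as in \eqref{values}. If the
seams are imbricated, then $f\approx g$ is an instance of
\eqref{relation}. If not, then by Lemma~\ref{nested} and commutativity
we may assume that $A\subseteq A'$. There is then an $\M$-complex $N$,
whose set of 2-cells is $(A'-A)\cup\{y,x'\}$, such that
\[
K[A',x']=K[A,x]\cs{x}{y}N.
\]
For $A=A'$, this $N$ is a unit. For $A\neq A'$, it is given by
Proposition~\ref{cut} applied to $K[A',x']$, in which $\delta A$ is
still a triangle and the complement $(A'-A)\cup\{x'\}$ of $A$ has at
least two elements.

Choose $h$ with value $N$. By \eqref{values}, the trees $g_1$ and
$f_1\cs{x}{y}h$ both have value $K[A',x']$, which has fewer 2-cells
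than $K$. So they are equivalent, and
\[
g\approx(f_1\cs{x}{y}h)\cs{x'}{y'}g_2=f_1\cs{x}{y}(h\cs{x'}{y'}g_2).
\]
The last composite has value $K$. By \eqref{values} again,
$h\cs{x'}{y'}g_2$ has value $K[B,y]$, and so does $f_2$. The induction
hypothesis gives $h\cs{x'}{y'}g_2\approx f_2$, whence
$g\approx f_1\cs{x}{y}f_2=f$.
\end{proof}

\end{document}
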